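\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[A short construction of helical vortex filaments]{A short construction of helical vortex filaments with compactly supported cross-section for the Euler equations in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Averkiou and Musso proved by gluing that the Euler equations in $\R^3$ have helical solutions with compactly supported cross-sectional vorticity which concentrate on a helix moving by the binormal flow. We give a short, self-contained proof of their theorem and of its version for polygons of helices. The rotational speed and the additive constant in the stream function are read off at the centre of the vortex. The problem then becomes a fixed point equation for a continuous function on a disc, with invertible linearisation, and one application of the implicit function theorem solves it. The solutions are of class $C^\infty$ and move exactly with the binormal speed.
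\end{abstract}

\maketitle

\section{Introduction}

The vorticity $\vec\omega$, velocity $\mathbf u$ and vector potential $\vec\psi$ of an ideal incompressible fluid filling $\R^3$ obey the Euler equations
\begin{equation}\label{euler}
\vec\omega_t+(\mathbf u\cdot\nabla)\vec\omega=(\vec\omega\cdot\nabla)\mathbf u,\qquad
\mathbf u=\nabla\times\vec\psi,\qquad -\Delta\vec\psi=\vec\omega .
\end{equation}
A formal computation going back to Da Rios \cite{DaRios} predicts how a vortex tube of radius $\ve$ and circulation $8\pi\bar c$ moves. In the time $\tau=|\log\ve|\,t$, its centre line $\gamma(s,\tau)$, parametrised by arclength, should follow the binormal flow
\begin{equation}\label{binormal}
\gamma_\tau=2\bar c\,\gamma_s\times\gamma_{ss}.
\end{equation}
For general curves this is the vortex filament conjecture; see \cite{JS} for a conditional result.

Solutions concentrating on a circle were found by Fraenkel \cite{Fraenkel}. Helices were first treated by D\'avila, del Pino, Musso and Wei \cite{DPMW}, whose cross-sectional vorticity decays but does not have compact support. Cao and Wan \cite{CW1,CW2} obtained compact cross-sections in an infinite pipe, and Donati, Lacave and Miot \cite{DLM} studied general concentrated data in helical domains with bounded section. Smooth filaments with compact cross-section in the whole space are due to Averkiou and Musso \cite{AM}, and their method was extended to clusters of helices in \cite{AMY}. The purpose of this note is to give a simpler proof of the results of \cite{AM}.

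\subsection{Setting of the problem}
Fix $r_0,h,\bar c>0$ and put $\ell=\sqrt{h^2+r_0^2}$. The helix $\G(\tau)$ given by
\begin{equation}\label{helix}
\gamma(s,\tau)=\Big(r_0\cos\frac{s-\sigma_1\tau}{\ell},\ r_0\sin\frac{s-\sigma_1\tau}{\ell},\ \frac{hs+\sigma_2\tau}{\ell}\Big),
\qquad \sigma_1=\frac{2\bar ch}{\ell^2},\quad \sigma_2=\frac{2\bar cr_0^2}{\ell^2},
\end{equation}
solves \eqref{binormal}. We write $x=(x',x_3)$, and denote by $R_\theta$ and $Q_\theta$ the rotations by the angle $\theta$ in $\R^2$ and about the $x_3$-axis. With $P=(r_0,0)$ we have
\begin{equation}\label{alpha}
\G(\tau)=\big\{(R_{x_3/h-\alpha\tau}P,\,x_3):x_3\in\R\big\},\qquad
\alpha=\frac1\ell\Big(\sigma_1+\frac{\sigma_2}{h}\Big)=\frac{2\bar c}{h\ell}.
\end{equation}
The arclength measure of $\G(\tau)$ is denoted by $\delta_{\G(\tau)}$, and its unit tangent by $\mathbf T_{\G(\tau)}$. A vector field $F$ is \emph{helical} if $F(R_\theta x',x_3+h\theta)=Q_\theta F(x)$ for all $\theta$. A helical flow has \emph{no swirl} if its velocity is orthogonal to $\vec\xi(x)=(-x_2,x_1,h)$.

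\subsection{Statement of the main result}

\begin{theorem}\label{thm1}
Let $r_0,h,\bar c>0$. For every small $\ve>0$, the system \eqref{euler} has a helical solution $\vec\omega_\ve\in C^\infty(\R^3\times\R)$, with bounded velocity and no swirl, such that the following hold for all $\tau\in\R$.
\begin{enumerate}
\item[(i)] The field $\vec\omega_\ve$ is $2\pi h$-periodic in $x_3$, and
\[
\vec\omega_\ve\big(x,|\log\ve|^{-1}\tau\big)=Q_{-\sigma_1\tau/\ell}\ \vec\omega_\ve\big(R_{\sigma_1\tau/\ell}\,x',\,x_3-\sigma_2\tau/\ell,\,0\big).
\]
\item[(ii)] The support of $\vec\omega_\ve(\cdot,|\log\ve|^{-1}\tau)$ lies within distance $2\ve$ of $\G(\tau)$. Each of its horizontal sections is a compact set of diameter $2\ve+\OO(\ve^2)$.
\item[(iii)] As $\ve\to0$, $\ \vec\omega_\ve(\cdot,|\log\ve|^{-1}\tau)\rightharpoonup 8\pi\bar c\,\delta_{\G(\tau)}\mathbf T_{\G(\tau)}$ in the sense of measures.
\end{enumerate}
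\end{theorem}

The same proof handles $k$ helices. Put $\G_j(\tau)=Q_{2\pi(j-1)/k}\,\G(\tau)$ and $P_j=R_{2\pi(j-1)/k}P$ for $j=1,\dots,k$.

\begin{theorem}\label{thm2}
Let $r_0,h,\bar c>0$ and $k\ge2$. For every small $\ve>0$, the system \eqref{euler} has a $C^\infty$ helical solution, with bounded velocity and no swirl, which satisfies {\rm(i)}. Its support is the union of $k$ disjoint sets, the $j$-th of which satisfies {\rm(ii)} with $\G_j$ in place of $\G$. Moreover, for all $\tau\in\R$,
\[
\vec\omega_\ve(\cdot,|\log\ve|^{-1}\tau)\rightharpoonup 8\pi\bar c\sum_{j=1}^k\delta_{\G_j(\tau)}\mathbf T_{\G_j(\tau)}\qquad\text{as }\ve\to0 .
\]
\end{theorem}

\begin{remark}
These are Theorems 1 and 2 of \cite{AM}, together with the bounds on the support in Remark 1.1 there. One formula has been corrected. In the arXiv version of \cite{AM}, the identity in (i) is printed with the opposite signs, without the factors $1/\ell$, and without the rescaling of time. In that form it turns the section $x_3=0$ in the direction opposite to \eqref{alpha}, so it cannot hold together with (iii). The identity above is the screw motion that carries $\gamma(s,0)$ to $\gamma(s,\tau)$.
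\end{remark}

\subsection{Reduction of the problem}
Helical flows without swirl are governed by a planar equation \cite{Dutrifoy,ET}. It involves the operator $L=\nabla\cdot(K\nabla\,\cdot\,)$ on $\R^2$, where $K(x)=I-x\otimes x/(h^2+|x|^2)$. In polar coordinates, with $b(r)=\sqrt{1+r^2/h^2}$,
\begin{equation}\label{polar}
L\Psi=\frac1r\,\partial_r\Big(\frac{r}{b^2}\,\Psi_r\Big)+\frac{\Psi_{\theta\theta}}{r^2},
\qquad
K\nabla\Psi\cdot\nabla\Psi=\frac{\Psi_r^2}{b^2}+\frac{\Psi_\theta^2}{r^2}.
\end{equation}
The function $\Lambda=\log r+r^2/(2h^2)$ solves $L\Lambda=0$ for $r>0$. We call $\Psi$ \emph{admissible} if, for some $\beta\in\R$, the function $K\nabla(\Psi-\beta\Lambda)\cdot\nabla(\Psi-\beta\Lambda)$ is integrable outside a disc. For completeness we prove the part of the reduction that we need.

\begin{lemma}\label{lift}
Let $\Psi\in C^\infty(\R^2)$ be admissible and let $\Omega\in\R$. Suppose that $W=-L\Psi$ has compact support and that
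\begin{equation}\label{steady}
\nabla^\perp\Big(\Psi-\frac\Omega2r^2\Big)\cdot\nabla W=0\quad\text{in }\R^2,\qquad \nabla^\perp=(\partial_2,-\partial_1).
\end{equation}
Then
\begin{equation}\label{omega}
\vec\omega(x,t)=\frac1h\,W\big(R_{\Omega t-x_3/h}\,x'\big)\,\vec\xi(x)
\end{equation}
is a smooth helical solution of \eqref{euler} without swirl. Its velocity is bounded and tends to a constant vector as $|x'|\to\infty$.
\end{lemma}

\begin{proof}
Let $\psi$ and $w$ be the values of $\Psi$ and $W$ at $R_{\Omega t-x_3/h}x'$. On these functions $\partial_3=-h^{-1}\partial_\theta$ and $\partial_t=\Omega\partial_\theta$. The field
\[
\mathbf u=\frac{h}{|\vec\xi|^2}\,\nabla\psi\times\vec\xi
=\frac{\psi_\theta}{r}\,e_r-\frac{\psi_r}{b^2}\,e_\theta+\frac{r\psi_r}{hb^2}\,e_3
\]
is smooth, helical and orthogonal to $\vec\xi=re_\theta+he_3$. In cylindrical coordinates one finds $\nabla\cdot\mathbf u=0$ and $\nabla\times\mathbf u=w\vec\xi/h=\vec\omega$. Helical symmetry gives $(\vec\xi\cdot\nabla)\mathbf u=(\mathbf u\cdot\nabla)\vec\xi$. Hence the first equation in \eqref{euler} reduces to
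\[
0=w_t+\mathbf u\cdot\nabla w=\Omega w_\theta+r^{-1}(\psi_\theta w_r-\psi_rw_\theta),
\]
which is \eqref{steady}. Like every smooth divergence-free field on $\R^3$, $\mathbf u(\cdot,0)$ is the curl of a smooth divergence-free field $\vec\psi$. Then $-\Delta\vec\psi=\vec\omega$ at $t=0$, and we let $\vec\psi$ rotate rigidly with $\mathbf u$.

The stream function $\beta\Lambda$ produces the velocity $\beta(e_3/h-e_\theta/r)$. The rest of $\mathbf u$ is free of divergence and curl for large $r$, so it is harmonic there. It is also square integrable there over one period in $x_3$, because $\Psi$ is admissible and $|\mathbf u|^2$ is the quadratic form in \eqref{polar}. By the mean value property it tends to zero uniformly as $r\to\infty$.
\end{proof}

We fix an integer $k\ge1$. A function on $\R^2$ is called \emph{symmetric} if it is even in $x_2$ and invariant under $R_{2\pi/k}$. Both theorems will follow from the next statement.

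\begin{prop}\label{planar}
For every small $\ve>0$ there is a symmetric admissible $\Psi_\ve\in C^\infty(\R^2)$ such that $W_\ve=-L\Psi_\ve$ is nonnegative, is supported in $\bigcup_jB_{2\ve}(P_j)$, and satisfies \eqref{steady} with $\Omega=\alpha|\log\ve|$. The part of $\supp W_\ve$ in $B_{2\ve}(P)$ has diameter $2\ve+\OO(\ve^2)$, and
\begin{equation}\label{mass}
\int_{B_{2\ve}(P)}W_\ve\dd x=8\pi\bar c+\OO\big(|\log\ve|^{-1}\big).
\end{equation}
\end{prop}

\begin{remark}
Equation \eqref{steady} holds as soon as $W=\ve^{-2}f(U)$ near $\supp W$, where $U=\Psi-\frac\Omega2r^2-\mu$ and $\mu$ is a constant. In \cite{AM} this equation is solved in the whole plane. The proof there uses a corrected approximate solution, an inner--outer system in weighted spaces, and a projected and a reduced problem. Its main difficulty is a radial, logarithmically growing element in the kernel of the linearised operator.

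We choose $\mu$ and $\Omega$, as linear or affine functions of the vorticity, so that
\[
U(P)=1,\qquad \nabla U(P)=0 .
\]
The Fourier modes $0$ and $1$ of the linearised equation then become initial value problems with zero data, so there is no kernel. The same choice absorbs the only terms of size $|\log\ve|$ and $\ve|\log\ve|$ in the stream function. What is left is a regular perturbation problem on a fixed disc.
\end{remark}

\begin{remark}
Several ingredients come from earlier work. The coordinates and the weight in Section \ref{sec2} are those of the Green's function expansion of Donati, Lacave and Miot \cite{DLM}, written in logarithmic form; see also \cite{CW2}. A right inverse of $L$ in the plane, as in Lemma \ref{outer}, was constructed in \cite[Proposition 7.1]{DPMW}. The implicit function theorem was used to desingularise planar point vortices by Hmidi and Mateu \cite{HM}, who choose the speed so as to cancel the first Fourier mode, and by Long, Wang and Zeng \cite{LWZ}. The comparison of the higher modes with $\Gamma'$ in Lemma \ref{inner} is the usual one in non-degeneracy results such as \cite{DY}. No result of these papers is used in the proof.
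\end{remark}

\subsection{Notation}
We write $B_d(x)$ for the open disc of radius $d$ about $x$, and $B_d=B_d(0)$. Constants $C$ and $\OO(\cdot)$ may depend on $r_0,h,\bar c,k$, but not on $\ve$. We use interior elliptic regularity \cite[Chapters 6, 8, 9]{GT} in the following form. If $\Phi\in H^1_{\rm loc}$ and $E=-L\Phi\in L^4_{\rm loc}$, then $\Phi\in W^{2,4}_{\rm loc}\subset C^{1,1/2}_{\rm loc}$ and
\begin{equation}\label{reg}
\|\Phi\|_{C^1(\overline B_d)}\le C_d\big(\|\Phi\|_{H^1(B_{2d})}+\|E\|_{L^4(B_{2d})}\big).
\end{equation}
If $E$ is of class $C^{j,1/2}_{\rm loc}$ in an open set, then $\Phi$ is of class $C^{j+2,1/2}_{\rm loc}$ there. The same holds for $\Delta$.

\subsection{Structure of the paper}
Section \ref{sec2} computes the stream function of a concentrated vorticity. Section \ref{sec3} introduces the radial profile and inverts the linearised operator. Proposition \ref{planar} is proved in Section \ref{sec4}, and the theorems in Section \ref{sec5}.

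\section{Construction of the stream function}\label{sec2}

We first invert $L$ on sources that do not concentrate.

\begin{lemma}\label{outer}
Let $d>1$. For every $E\in L^4(\R^2)$ supported in $\{1/d\le r\le d\}$ there is an admissible $\Phi\in W^{2,4}_{\rm loc}(\R^2)$ with
\[
-L\Phi=E,\qquad \|\Phi\|_{C^1(\overline B_d)}\le C_d\|E\|_{L^4}.
\]
The map $E\mapsto\Phi$ is linear and commutes with rotations and reflections.
\end{lemma}

\begin{proof}
A bar will denote the average over circles about the origin. The radial function
\[
\Phi_0(r)=-\int_0^r\frac{b(s)^2}{s}\int_0^s\bar E(t)\,t\dd t\dd s
\]
solves $-L\Phi_0=\bar E$. It vanishes near $0$ and has the form $\beta\Lambda+\text{const}$ for $r>d$.

Let $\mathcal H$ be the space of $\varphi\in H^1_{\rm loc}(\R^2)$ with $\bar\varphi=0$ and $\|\varphi\|_{\mathcal H}^2=\int K\nabla\varphi\cdot\nabla\varphi<\infty$. Wirtinger's inequality on circles and \eqref{polar} give $\int\varphi^2/r^2\le\|\varphi\|^2_{\mathcal H}$. So this norm controls the $H^1$ norm on every disc, and $\mathcal H$ is a Hilbert space. By the Riesz theorem there is a unique $\Phi_1\in\mathcal H$ such that
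\[
\int K\nabla\Phi_1\cdot\nabla\varphi=\int(E-\bar E)\varphi\qquad\text{for all }\varphi\in\mathcal H,
\]
and $\|\Phi_1\|_{\mathcal H}\le C_d\|E\|_{L^4}$. Both sides vanish for radial test functions, so $-L\Phi_1=E-\bar E$ in $\R^2$. We take $\Phi=\Phi_0+\Phi_1$ and apply \eqref{reg}.
\end{proof}

Near $P$ we use the coordinates and weights
\[
z_1=r_0\int_{r_0}^r\frac{b(s)}{s}\dd s,\qquad z_2=r_0\theta,\qquad
a=\Big(\frac{h^2+r^2}{\ell^2}\Big)^{1/4},\qquad m=\frac{r^2}{r_0^2\,a}.
\]
We regard $r$, $a$ and $m$ as smooth positive functions of $z_1\in\R$, with $a(0)=m(0)=1$. Since $r\partial_r=r_0b\,\partial_{z_1}$ and $a^2$ is a constant multiple of $b$, formula \eqref{polar} becomes $r^2L=r_0^2a^2\,\nabla_z\cdot(a^{-2}\nabla_z\,\cdot\,)$. Therefore
\begin{equation}\label{conj}
m\,L(av)=\Delta_zv-Vv,\qquad V=a\,(1/a)''.
\end{equation}
Since $b(r_0)=\ell/h$, we also have, as $z\to0$,
\begin{equation}\label{taylor}
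x-P=\Big(\frac h\ell z_1,\,z_2\Big)+\OO(|z|^2),\qquad
\frac{r^2-r_0^2}{2}=\frac{r_0h}{\ell}z_1+\OO(z_1^2),\qquad
\mathrm dx=\Big(\frac h\ell+\OO(|z|)\Big)\mathrm dz .
\end{equation}
Let $\delta=\pi r_0/(2k)$, so that the disc $|z|<2\delta$ lies in the sector $|\theta|<\pi/k$. Any function that is supported in this disc and even in $z_2$ will be viewed as a symmetric function on $\R^2$, by copying it into the other $k-1$ sectors.

Let $X$ be the Banach space of continuous functions on $\overline B_2$ that are even in $y_2$, with the supremum norm $\|\cdot\|$. For $g\in X$ define
\[
Ng(y)=-\frac1{2\pi}\int_{B_2}\log|y-y'|\,g(y')\dd y',\qquad
\T_0g=Ng-Ng(0)-y_1\,\partial_1Ng(0).
\]
The operator $N$ is bounded from $X$ to $C^1(\overline B_2)$, so $\T_0$ is a compact operator on $X$. Finally, extend $g$ by zero and let $W_g$ be the symmetric function $\ve^{-2}g(z/\ve)$.

\begin{prop}\label{expansion}
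Let $0<\ve<\min\{\delta/4,1/2\}$. There is a linear map $g\mapsto\Psi_g$ from $X$ to the symmetric admissible functions in $W^{2,4}_{\rm loc}(\R^2)$ such that $-L\Psi_g=W_g$ and the following holds. Set
\begin{equation}\label{defT}
\Omega_g=\frac{\partial_r\Psi_g(P)}{r_0},\qquad
\T_\ve g(y)=\Big[\Psi_g-\Psi_g(P)-\Omega_g\,\frac{r^2-r_0^2}{2}\Big]_{z=\ve y},\quad y\in\overline B_2 .
\end{equation}
Then $\T_\ve g\in X$, and
\begin{gather}
\Omega_g=\frac{|\log\ve|}{4\pi\ell^2}\int_{B_2}g+\frac{\ell}{r_0h\,\ve}\,\partial_1Ng(0)+\OO(\|g\|),\label{speed}\\
\|\T_\ve g-\T_0g\|\le C\ve\|g\|.\label{close}
\end{gather}
\end{prop}

\begin{proof}
The construction will be linear in $g$, so we assume $\|g\|\le1$. Put $\tilde g(y)=m(\ve y_1)g(y)$ and
\[
v(z)=-\frac1{2\pi}\int_{B_2}\log|z-\ve y'|\,\tilde g(y')\dd y' .
\]
Then $-\Delta_zv=mW_g$ for $|z|<2\delta$. The logarithm is locally in $L^4$, so Minkowski's inequality gives $\|v\|_{L^4(B_{2\delta})}\le C$. Also $|\nabla v|\le C$ for $|z|\ge\delta$. Take a radial $\eta\in C_c^\infty(B_{2\delta})$ with $\eta=1$ on $B_\delta$. By \eqref{conj},
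\[
-L(a\eta v)=W_g-E,\qquad E=m^{-1}\big(2\nabla\eta\cdot\nabla v+(\Delta\eta-V\eta)v\big).
\]
The function $E$ is symmetric, is supported in a fixed annulus, and satisfies $\|E\|_{L^4}\le C$. Let $\Phi$ be given by Lemma \ref{outer}, and set $\Psi_g=a\eta v+\Phi$. This function is symmetric and admissible, and $-L\Psi_g=W_g$.

Now let $z=\ve y$ with $y\in\overline B_2$. There
\[
\Psi_g=a\,N\tilde g+a\,\frac{|\log\ve|}{2\pi}\int_{B_2}\tilde g+\Phi .
\]
We have $\|\tilde g-g\|\le C\ve$. With errors measured in $C^1(\overline B_2)$ as functions of $y$, we also have
\[
\Phi=\Phi(P)+\OO(\ve),\qquad r^2-r_0^2=\OO(\ve),\qquad
a=\Big(1+\frac{r^2-r_0^2}{\ell^2}\Big)^{1/4}=1+\frac{r^2-r_0^2}{4\ell^2}+\OO(\ve^2).
\]
Since $\ve^2|\log\ve|\le\ve$, it follows that
\begin{equation}\label{main}
\Psi_g=\text{const}+Ng+\Big(\frac{|\log\ve|}{4\pi\ell^2}\int_{B_2}g\Big)\frac{r^2-r_0^2}{2}+\OO(\ve)\qquad\text{in }C^1(\overline B_2).
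\end{equation}
Differentiate \eqref{main} in $y_1$ at $y=0$. By \eqref{taylor} the left side gives $\ve r_0h\,\Omega_g/\ell$, and \eqref{speed} follows. When we insert \eqref{main} and \eqref{speed} in \eqref{defT}, the logarithmic terms cancel:
\[
\T_\ve g=Ng-Ng(0)-\Big(\frac{\ell}{r_0h\,\ve}\,\partial_1Ng(0)+\OO(1)\Big)\Big(\frac{r_0h}{\ell}\,\ve y_1+\OO(\ve^2)\Big)+\OO(\ve)=\T_0g+\OO(\ve).\qedhere
\]
\end{proof}

\section{Choice of nonlinearity and linear theory}\label{sec3}

Let $f(s)=Ae^{-1/s}$ for $s>0$ and $f(s)=0$ for $s\le0$, where $A>0$. This function is smooth and globally Lipschitz. By Picard iteration, the Volterra equation
\begin{equation}\label{volterra}
\Gamma(\rho)=1-\int_0^\rho t\log\frac\rho t\ f(\Gamma(t))\dd t
\end{equation}
has a unique continuous solution on $[0,\infty)$. The quantity $-\rho\Gamma'(\rho)=\int_0^\rho tf(\Gamma(t))\dd t$ is positive and nondecreasing for $\rho>0$. Hence $\Gamma$ decreases strictly to $-\infty$. Changing $A$ dilates $\Gamma$, and we fix $A$ so that $\Gamma(1)=0$.

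We view $\Gamma$ as a function of $y\in\R^2$ with $\rho=|y|$. It solves $-\Delta\Gamma=f(\Gamma)$ and is therefore smooth. The functions $f(\Gamma)$ and $q=f'(\Gamma)$ are supported in $\overline B_1$. The difference $\Gamma-Nf(\Gamma)$ is radial and harmonic, hence constant, so
\begin{equation}\label{limit}
\Gamma=1+\T_0f(\Gamma),\qquad \partial_1Nf(\Gamma)(0)=0 .
\end{equation}
Put $M=\int f(\Gamma)\dd y>0$ and $Z=-\Gamma'$. Then $Z>0$ on $(0,\infty)$, $Z(\rho)/\rho\to f(1)/2>0$ as $\rho\to0$, and $Z=M/(2\pi\rho)$ for $\rho\ge1$. Differentiating the equation for $\Gamma$ gives
\begin{equation}\label{Z}
Z''+\frac{Z'}{\rho}-\frac{Z}{\rho^2}+qZ=0 .
\end{equation}

\begin{lemma}\label{inner}
The operator $\phi\mapsto\phi-\T_0(q\phi)$ is invertible on $X$.
\end{lemma}

\begin{proof}
Since $\T_0$ is compact, by the Fredholm alternative it suffices to prove injectivity. Let $\phi=\T_0(q\phi)$. The formula for $\T_0$ extends $\phi$ to a solution of $\Delta\phi+q\phi=0$ in $\R^2$, which is smooth and even in $y_2$. By construction $\phi(0)=0$ and $\nabla\phi(0)=0$. Hence the Fourier coefficients $\phi_n(\rho)=\int_0^{2\pi}\phi(\rho\cos\vartheta,\rho\sin\vartheta)\cos n\vartheta\dd\vartheta$ satisfy
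\[
\phi_n''+\frac{\phi_n'}{\rho}-\frac{n^2}{\rho^2}\phi_n+q\phi_n=0,\qquad
\phi_n=\OO(\rho^2),\quad\phi_n'=\OO(\rho)\quad\text{as }\rho\to0 .
\]
For $n\ge1$ put $p=\phi_n/Z$. Then $p\to0$ as $\rho\to0$, and \eqref{Z} gives
\begin{equation}\label{p}
(\rho Z^2p')'=(n^2-1)\,\frac{Z^2}{\rho}\,p .
\end{equation}

\smallskip\noindent\textbf{Case 1:} $n=0$. Two integrations give $\phi_0(\rho)=-\int_0^\rho t\log(\rho/t)\,q(t)\phi_0(t)\dd t$. Since $0\le t\log(\rho/t)\le\rho$, Gronwall's lemma yields $\phi_0=0$.

\smallskip\noindent\textbf{Case 2:} $n=1$. By \eqref{p}, the function $\rho Z^2p'=\rho(Z\phi_1'-Z'\phi_1)$ is constant. It tends to $0$ as $\rho\to0$. So $p$ is constant, and therefore $p=0$.

\smallskip\noindent\textbf{Case 3:} $n\ge2$. As $|y|\to\infty$ we have $\log|y-y'|=\log|y|-y\cdot y'/|y|^2+\OO(|y|^{-2})$, uniformly for $y'\in B_2$. The first two terms, like the affine part of $\T_0$, contain only the modes $0$ and $1$. Thus $\phi_n=\OO(\rho^{-2})$, and $p\to0$ also as $\rho\to\infty$. By \eqref{p}, $p$ has neither a positive maximum nor a negative minimum. Hence $p=0$.

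\smallskip
Since $\phi$ is even in $y_2$, we conclude that $\phi=0$.
\end{proof}

\section{Resolution of the planar problem}\label{sec4}

\begin{proof}[Proof of Proposition \ref{planar}]
Let $\mathcal L(X)$ be the space of bounded operators on $X$. The map
\[
\mathcal L(X)\times X\to X,\qquad(\T,U)\mapsto U-1-\T f(U),
\]
is of class $C^1$. It vanishes at $(\T_0,\Gamma)$ by \eqref{limit}, and its derivative in $U$ at that point is invertible by Lemma \ref{inner}. The implicit function theorem gives a zero $U$ for each $\T$ near $\T_0$, with $C^1$ dependence on $\T$. By \eqref{close}, for every small $\ve$ there is therefore $U\in X$ with
\begin{equation}\label{fixed}
U=1+\T_\ve f(U),\qquad\|U-\Gamma\|\le C\ve .
\end{equation}
Put $g=f(U)\ge0$. We check the required properties for $\Psi_g$, and then adjust its amplitude.

\smallskip\noindent\emph{Support.} Since $\Gamma$ is strictly decreasing and $\Gamma'(1)<0$, \eqref{fixed} gives
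\[
B_{1-C\ve}\subset\{g>0\}\subset B_{1+C\ve}.
\]
By \eqref{taylor}, $x-P=\ve(hy_1/\ell,\,y_2)+\OO(\ve^2)$, and $h/\ell<1$. So the part of $\supp W_g$ near $P$ lies in $B_{2\ve}(P)$ and has diameter $2\ve+\OO(\ve^2)$.

\smallskip\noindent\emph{Equation.} Let $D$ be the union of the open set $\{|z|<2\ve\}$ and its rotations by multiples of $2\pi/k$. It contains $\supp W_g$. By \eqref{defT}, \eqref{fixed} and symmetry,
\[
-L\Psi_g=W_g=\ve^{-2}f\Big(\Psi_g-\frac{\Omega_g}{2}r^2-\mu\Big)\quad\text{in }D,\qquad
\mu=\Psi_g(P)-\frac{\Omega_g}{2}r_0^2-1 .
\]
Outside $\supp W_g$ we have $L\Psi_g=0$. Starting from $\Psi_g\in C^{1,1/2}_{\rm loc}$, elliptic regularity in these two open sets gives $\Psi_g\in C^\infty(\R^2)$. In both sets \eqref{steady} holds with $\Omega=\Omega_g$.

\smallskip\noindent\emph{Speed and circulation.} We have $\|g-f(\Gamma)\|\le C\ve$. Hence $\int g=M+\OO(\ve)$ and, by \eqref{limit}, $\partial_1Ng(0)=\OO(\ve)$. Then \eqref{speed} and \eqref{taylor} give
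\[
\Omega_g=\frac{M}{4\pi\ell^2}|\log\ve|+\OO(1),\qquad
\int_{B_{2\ve}(P)}W_g\dd x=\frac{hM}{\ell}+\OO(\ve).
\]
Equation \eqref{steady} is preserved when $\Psi$, $W$ and $\Omega$ are multiplied by the same constant. We set
\[
\Psi_\ve=\lambda_\ve\Psi_g,\qquad
\lambda_\ve=\frac{\alpha|\log\ve|}{\Omega_g}=\frac{4\pi\ell^2\alpha}{M}+\OO\big(|\log\ve|^{-1}\big)>0 .
\]
The rotational speed is now exactly $\alpha|\log\ve|$. Since $4\pi h\ell\alpha=8\pi\bar c$ by \eqref{alpha}, we also obtain \eqref{mass}.
\end{proof}

\begin{remark}
The proof also describes the core: $\ve^2W_\ve=\lambda_\ve f(\Gamma(z/\ve))+\OO(\ve)$, uniformly near $P$. If only finite smoothness is required, the same argument works for any $f\in C^2(\R)$ that vanishes on $(-\infty,0]$ and is positive on $(0,\infty)$, after multiplying $f$ by a suitable constant. This includes the powers $s_+^\gamma$, $\gamma>3$, used in \cite{AM}.
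\end{remark}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec5}

Let $k\ge1$; Theorem \ref{thm1} is the case $k=1$. Proposition \ref{planar} and Lemma \ref{lift} give a smooth helical solution of \eqref{euler}, with bounded velocity and no swirl, such that
\begin{equation}\label{final}
\vec\omega_\ve\big(x,|\log\ve|^{-1}\tau\big)=\frac1h\,W_\ve\big(R_{\alpha\tau-x_3/h}\,x'\big)\,\vec\xi(x).
\end{equation}
This field is $2\pi h$-periodic in $x_3$. The identity in (i) follows from $\vec\xi(R_\theta x',x_3+s)=Q_\theta\vec\xi(x)$ and $\alpha=\sigma_1/\ell+\sigma_2/(h\ell)$.

The section of the support at height $x_3$ is $R_{x_3/h-\alpha\tau}(\supp W_\ve)$. Together with \eqref{alpha}, this proves (ii) and its analogue for $k$ helices. Sections by planes orthogonal to a helix are compact as well, because these planes are not vertical and the support lies in a vertical cylinder.

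Finally, let $\varphi\in C_c(\R^3;\R^3)$. By \eqref{final}, \eqref{mass} and symmetry, as $\ve\to0$,
\begin{align*}
\int_{\R^3}\vec\omega_\ve\big(x,|\log\ve|^{-1}\tau\big)\cdot\varphi(x)\dd x
&=\frac1h\int_\R\int_{\R^2}W_\ve(x')\,(\vec\xi\cdot\varphi)\big(R_{x_3/h-\alpha\tau}x',x_3\big)\dd x'\dd x_3\\
&\longrightarrow\frac{8\pi\bar c}{h}\sum_{j=1}^k\int_\R(\vec\xi\cdot\varphi)\big(R_{x_3/h-\alpha\tau}P_j,x_3\big)\dd x_3 .
\end{align*}
On $\G_j(\tau)$ we have $\vec\xi=\ell\,\mathbf T_{\G_j(\tau)}$ and $\mathrm dx_3=(h/\ell)\dd s$. The limit is therefore $8\pi\bar c\sum_j\int_{\G_j(\tau)}\mathbf T_{\G_j(\tau)}\cdot\varphi\dd s$, which completes the proof of both theorems. \qed

\begin{thebibliography}{99}

\bibitem{AM} A. Averkiou and M. Musso, \emph{Helical vortex filaments with compactly supported cross-sectional vorticity for the incompressible Euler equations in $\R^3$}, J. Differential Equations \textbf{464} (2026), 114244; arXiv:2511.12296.

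\bibitem{AMY} A. Averkiou, M. Musso and F. Yu, \emph{Clustered vortex helices with compactly supported cross-sectional vorticity in the 3D Euler equations}, arXiv:2604.09546.

\bibitem{CW1} D. Cao and J. Wan, \emph{Helical vortices with small cross-section for 3D incompressible Euler equation}, J. Funct. Anal. \textbf{284} (2023), 109836.

\bibitem{CW2} D. Cao and J. Wan, \emph{Structure of Green's function of elliptic equations and helical vortex patches for 3D incompressible Euler equations}, arXiv:2209.12237.

\bibitem{DY} E. N. Dancer and S. Yan, \emph{The Lazer--McKenna conjecture and a free boundary problem in two dimensions}, J. Lond. Math. Soc. \textbf{78} (2008), 639--662.

\bibitem{DaRios} L. S. Da Rios, \emph{Sul moto d'un liquido indefinito con un filetto vorticoso di forma qualunque}, Rend. Circ. Mat. Palermo \textbf{22} (1906), 117--135.

\bibitem{DPMW} J. D\'avila, M. del Pino, M. Musso and J. Wei, \emph{Travelling helices and the vortex filament conjecture in the incompressible Euler equations}, Calc. Var. Partial Differential Equations \textbf{61} (2022), Paper No. 119.

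\bibitem{DLM} M. Donati, C. Lacave and E. Miot, \emph{Dynamics of helical vortex filaments in non viscous incompressible flows}, arXiv:2403.00389.

\bibitem{Dutrifoy} A. Dutrifoy, \emph{Existence globale en temps de solutions h\'elico\"{\i}dales des \'equations d'Euler}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{329} (1999), 653--656.

\bibitem{ET} B. Ettinger and E. S. Titi, \emph{Global existence and uniqueness of weak solutions of three-dimensional Euler equations with helical symmetry in the absence of vorticity stretching}, SIAM J. Math. Anal. \textbf{41} (2009), 269--296.

\bibitem{Fraenkel} L. E. Fraenkel, \emph{On steady vortex rings of small cross-section in an ideal fluid}, Proc. Roy. Soc. London Ser. A \textbf{316} (1970), 29--62.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, Berlin, 2001.

\bibitem{HM} T. Hmidi and J. Mateu, \emph{Existence of corotating and counter-rotating vortex pairs for active scalar equations}, Comm. Math. Phys. \textbf{350} (2017), 699--747.

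\bibitem{JS} R. L. Jerrard and C. Seis, \emph{On the vortex filament conjecture for Euler flows}, Arch. Ration. Mech. Anal. \textbf{224} (2017), 135--172.

\bibitem{LWZ} Y. Long, Y. Wang and C. Zeng, \emph{Concentrated steady vorticities of the Euler equation on 2-d domains and their linear stability}, arXiv:1809.06425.

\end{thebibliography}

\end{document}
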